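\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\h}{\widehat{h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\newenvironment{pf}{\par\noindent\emph{Proof:}}{\hfill $\Box$\par\medskip}

\begin{document}

\title{The toric converse to Serre vanishing by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hering, K\"uronya, and Payne characterized the ample divisors on a
complete simplicial toric variety by the local vanishing of the higher
asymptotic cohomological functions. We derive their theorem from one
cancellation of signs in the \v{C}ech complex. The proof needs no
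chamber decomposition, no intersection theory, and no projectivity
hypothesis. It extends to all complete toric varieties when the Picard
group is replaced by the class group.
\end{abstract}

\section{Introduction}

Let $D$ be a divisor on a complete variety $X$ of dimension $n \geq 1$
over a field $k$, and write $h^i(D) = \dim H^i(X,\OO(D))$. If $D$ is
ample, Serre vanishing gives $h^i(mD)=0$ for $i>0$ and $m \gg 0$. This
property does not characterize ampleness, as the zero divisor on
projective space shows. To obtain a characterization, one has to look
at the divisors near $D$ as well.

Now let $X=X(\Delta)$ be toric. Hering, K\"uronya, and Payne \cite{HKP}
showed that the limits
\[
   \h^i(D) = \lim_{m \to \infty} \frac{h^i(mD)}{m^n/n!}
\]
exist and extend to continuous functions on the real class group
$A_{n-1}(X)_\R$, which equals $\Pic(X)_\R$ when $\Delta$ is simplicial.
Our purpose is to give a short proof of the following result
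\cite[Theorem 2]{HKP}. We allow $D$ to have real coefficients.

\begin{theorem}[Asymptotic converse to Serre vanishing] \label{main}
On a complete simplicial toric variety $X$, a divisor $D$ is ample
exactly when its class has a neighborhood in $\Pic(X)_\R$ on which
every $\h^i$ with $i>0$ is zero.
\end{theorem}

The proof in \cite{HKP} uses asymptotic Riemann--Roch to identify
$\h^0$ with the top intersection form near $D$. It then differentiates
$\h^0$ on a chamber of the Gelfand--Kapranov--Zelevinsky decomposition,
and computes the derivatives as intersection numbers on a birational
model of $X$.

The later proofs that we know all assume that $X$ is projective. De
Fernex, K\"uronya, and Lazarsfeld \cite[Theorem 4.1]{dFKL} established
the criterion for every complex projective variety, and Murayama
\cite[Theorem B]{Mur} extended it to arbitrary fields. Closest to our
argument is that of Broomhead, Ottem, and Prendergast-Smith
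\cite[Theorem 2.3]{BOP}, which treats $q$-ample divisors on projective
simplicial toric varieties. From the cohomology formula of \cite{HKP}
and a perturbation argument, they deduce that $mD-H$ has no higher
cohomology for $H$ ample and $m \gg 0$. They then apply a cohomological
criterion for ampleness. This requires an ample divisor $H$ at the
outset, whereas in Theorem~\ref{main} the existence of one is part of
the conclusion.

We produce the cohomology directly. Each graded piece of
$H^i(X,\OO(D))$ is determined by a pattern of signs on the rays of
$\Delta$. A divisor that is not ample can be written with coefficient
zero on the rays of some maximal cone $\sigma$, and with a nonpositive
coefficient on some other ray. Small perturbations make this last
coefficient negative, which rules out $H^0$ in weight zero, while
realizing every pattern of signs on the rays of $\sigma$. The
alternating sum of the Euler characteristics of these patterns is
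$\pm 1$ (Lemma~\ref{key}). So one of them has higher cohomology.

This argument does not use that $\sigma$ is simplicial, and one more
paragraph gives the following extension.

\begin{theorem}[The nonsimplicial case] \label{general}
On any complete toric variety $X$, an $\R$-Cartier divisor $D$ is ample
exactly when its class has a neighborhood in $A_{n-1}(X)_\R$ on which
every $\h^i$ with $i>0$ is zero.
\end{theorem}

\noindent The class group is needed here. As noted in \cite{HKP}, the
statement with $\Pic(X)_\R$ fails for a complete toric threefold with
$\Pic(X)=0$.

The material of Section 2 is known, and is reproved for completeness.
The graded \v{C}ech computation is classical (see
\cite[Section 3.5]{Ful} and \cite{EMS}), and the volume formula is that
of \cite{HKP}, without the topological interpretation of its
coefficients. The idea of perturbing a divisor into an open orthant is
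in \cite[Section 2]{BOP}; compare the forbidden cones of \cite{BH} and
the maculate regions of \cite{ABKW}. Our contribution is the use of
Lemma~\ref{key} to find the orthant. That lemma is a finite difference
analogue, in a single weight, of the mixed derivative taken in
\cite{HKP}. Similar alternating sums appear in the theory of virtual
polytopes \cite[Section 6]{HKM}, and for simplicial fans the lemma is
related to the comparison of links with induced subcomplexes in
\cite[Section 2]{BCP}.

Section 3 proves both theorems. An appendix, on which they do not
depend, recovers the piecewise polynomiality of $\h^i$ and the
self-intersection formula of \cite{HKP}.

\section{\v{C}ech cohomology and asymptotic cohomological functions}

Let $X=X(\Delta)$ be a complete toric variety with character lattice
$M$. Write $\Delta(1)$ for the set of rays, $\sigma(1)$ for the rays of
a cone $\sigma$, and $v_\rho$ and $D_\rho$ for the primitive generator
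and the prime divisor of a ray $\rho$. The space $A_{n-1}(X)_\R$
consists of the real $T$-divisors $D=\sum d_\rho D_\rho$ modulo the
divisors $\dv u = \sum \pair{u}{v_\rho} D_\rho$ with $u \in M_\R$.

From general theory we use the computation of coherent cohomology by an
affine cover, its finite dimensionality on a complete variety, and
Serre vanishing. From toric geometry we use the monomial description of
sections, recalled below, and the fact that ampleness means strict
convexity of the support function \cite[Section 3.4]{Ful},
\cite[Section 6.1]{CLS}. In terms of coefficients, this reads as
follows.

\begin{quote}
$(*)$ Let $D$ be an $\R$-Cartier $T$-divisor. For each maximal cone
$\sigma$, there is a unique $u_\sigma \in M_\R$ such that
$D+\dv u_\sigma$ has coefficient zero on $\sigma(1)$. The divisor $D$
is ample if and only if, for every $\sigma$, all the other coefficients
of $D+\dv u_\sigma$ are positive.
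\end{quote}

\noindent These are finitely many strict linear inequalities with
rational coefficients. Hence the usual statement for Cartier divisors
implies the one for $\R$-Cartier divisors, and the ample cone is open
in $\Pic(X)_\R$.

For a real $T$-divisor $D$ and a subset $I \subset \Delta(1)$, we use
the regions of \cite{HKP},
\[
   P_{D,I} = \left\{ u \in M_\R :
   \begin{array}{l}
   \pair{u}{v_\rho} + d_\rho \geq 0 \ \text{ for } \rho \in I, \\
   \pair{u}{v_\rho} + d_\rho < 0 \ \text{ for } \rho \notin I
   \end{array} \right\}.
\]
For fixed $D$ they partition $M_\R$. We also put
$E_I = -\sum_{\rho \notin I} D_\rho$, so that $0 \in P_{E_I,I}$.

Suppose $D$ is integral, and cover $X$ by the affine open sets
$U_\sigma$ with $\sigma$ maximal. For a nonempty set $A$ of maximal
cones, let $R_A$ be the set of rays common to all of them. The sections
of $\OO(D)$ over $\bigcap_{\sigma \in A} U_\sigma$ have as a basis the
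characters $u \in M$ with $\pair{u}{v_\rho}+d_\rho \geq 0$ for all
$\rho \in R_A$. So for $u \in P_{D,I} \cap M$, the weight $u$ part of
the alternating \v{C}ech complex has one generator, in degree $|A|-1$,
for each $A$ with $R_A \subset I$. This complex, with its differential,
depends only on $I$. Let $b^i(I)$ be the dimension of its $i$-th
cohomology group. Then
\begin{equation} \label{weights}
   \dim H^i(X,\OO(D))_u = b^i(I)
   \qquad \text{for } u \in P_{D,I} \cap M,
\end{equation}
and the Euler characteristic of the complex is
\begin{equation} \label{euler}
   e(I) := \sum_i (-1)^i \, b^i(I)
   = \sum_{A \,:\, R_A \subset I} (-1)^{|A|-1}.
\end{equation}
If $I \neq \Delta(1)$, the constant function $1$ is not a global
section of $\OO(E_I)$. Thus
\begin{equation} \label{nosections}
   b^0(I) = 0 \qquad \text{for } I \neq \Delta(1).
\end{equation}

Let $\vol$ be Lebesgue measure on $M_\R$, scaled so that $M$ has
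covolume $n!$.

\begin{proposition} \label{volume}
If $b^i(I) \neq 0$, then $P_{D,I}$ is bounded for every $D$. The limit
$\h^i$ exists for integral divisors, and it has a unique continuous
extension to $A_{n-1}(X)_\R$ that is positively homogeneous of degree
$n$, namely
\[
   \h^i(D) = \sum_{I \,:\, b^i(I) \neq 0} b^i(I) \cdot \vol P_{D,I}.
\]
\end{proposition}

\begin{pf}
Suppose $b^i(I) \neq 0$. For $c \geq 0$, let $Q_c$ be the polyhedron
defined by $\pair{u}{v_\rho} \geq -c$ for $\rho \in I$ and
$\pair{u}{v_\rho} \leq c$ for $\rho \notin I$. The rational cone $Q_0$
lies in $P_{E_I,I}$, which has finitely many lattice points by
(\ref{weights}), since $h^i(E_I)$ is finite. So $Q_0=\{0\}$. Each $Q_c$
has recession cone $Q_0$ and is therefore bounded, and $Q_c$ contains
$P_{D,I}$ whenever all $|d_\rho| \leq c$.

For integral $D$, the formula now follows from (\ref{weights}) by
counting lattice points in the dilates $P_{mD,I}=mP_{D,I}$ of bounded
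convex sets. Its right side is homogeneous, and depends only on the
class of $D$ because adding $\dv u$ translates each region by $-u$. It
is continuous by dominated convergence: as $D' \to D$, the indicator
function of $P_{D',I}$ tends to that of $P_{D,I}$ away from the
hyperplanes $\pair{u}{v_\rho}+d_\rho=0$. The extension is unique
because rational classes are dense.
\end{pf}

\section{The converse to Serre vanishing}

\begin{lemma} \label{key}
Let $\sigma$ be a maximal cone of a complete fan $\Delta$, and let $J$
be a proper subset of $\Delta(1) \smallsetminus \sigma(1)$. Then
$b^i(J \cup S) \neq 0$ for some $S \subset \sigma(1)$ and some $i>0$.
\end{lemma}

\begin{pf}
By (\ref{euler}),
\[
   \sum_{S \subset \sigma(1)} (-1)^{|S|} \, e(J \cup S)
   \ = \ \sum_A (-1)^{|A|-1}
   \sum_{\substack{S \subset \sigma(1) \\ R_A \subset J \cup S}}
   (-1)^{|S|}.
\]
If $A$ contains a maximal cone other than $\sigma$, then some ray
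$\rho$ of $\sigma$ is not in $R_A$. Adding $\rho$ to $S$, or removing
it, pairs off the terms of the inner sum with opposite signs, so that
sum is zero. If $A=\{\sigma\}$, the inner sum has the single term
$S=\sigma(1)$. The total is therefore $\pm 1$, and
$e(J \cup S) \neq 0$ for some $S$. Since $J \cup S \neq \Delta(1)$, we
have $b^0(J \cup S)=0$ by (\ref{nosections}). Hence
$b^i(J \cup S) \neq 0$ for some $i>0$.
\end{pf}

\noindent \textbf{Theorem \ref{main} (Asymptotic converse to Serre
vanishing)} \emph{On a complete simplicial toric variety $X$, a divisor
$D$ is ample exactly when its class has a neighborhood in $\Pic(X)_\R$
on which every $\h^i$ with $i>0$ is zero.}

\medskip

\begin{pf}
For $i>0$, Serre vanishing and homogeneity show that $\h^i$ is zero at
the rational points of the ample cone. This cone is open, and by
continuity $\h^i$ is zero on all of it.

Suppose $D$ is not ample. By $(*)$, its class has a representative
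$\sum d_\rho D_\rho$ with $d_\rho=0$ on the rays of some maximal cone
$\sigma$, and $d_\rho \leq 0$ for at least one other ray. So
Lemma~\ref{key} applies to $J=\{\rho : d_\rho>0\}$. It gives $i>0$ and
a set $I=J \cup S$ with $b^i(I) \neq 0$, where $d_\rho \geq 0$ for
$\rho \in I$ and $d_\rho \leq 0$ for $\rho \notin I$. For
$\epsilon>0$, put
\[
   D_\epsilon = \sum_{\rho \in I} (d_\rho+\epsilon) D_\rho
   + \sum_{\rho \notin I} (d_\rho-\epsilon) D_\rho.
\]
The origin satisfies all the inequalities defining $P_{D_\epsilon,I}$
strictly, so this region has positive volume. By
Proposition~\ref{volume}, $\h^i(D_\epsilon)>0$. As $\epsilon \to 0$,
the class of $D_\epsilon$ tends to that of $D$ in
$A_{n-1}(X)_\R=\Pic(X)_\R$.
\end{pf}

\noindent \textbf{Theorem \ref{general} (The nonsimplicial case)}
\emph{On any complete toric variety $X$, an $\R$-Cartier divisor $D$ is
ample exactly when its class has a neighborhood in $A_{n-1}(X)_\R$ on
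which every $\h^i$ with $i>0$ is zero.}

\medskip

\begin{pf}
If $D$ is not ample, the construction of $D_\epsilon$ applies
unchanged. For the other direction, fix $i>0$ and $I$ with
$b^i(I) \neq 0$. Let $O_I$ be the orthant of real $T$-divisors with
coefficients $\geq 0$ on $I$ and $\leq 0$ off $I$. Its image in
$A_{n-1}(X)_\R$ is a closed polyhedral cone, and $P_{D',I}$ is empty
when the class of $D'$ lies outside this cone. By
Proposition~\ref{volume}, it is enough to show that $O_I$ contains no
ample divisor. Suppose it does. The $\R$-Cartier divisors in $O_I$ form
a rational polyhedral cone, in which ampleness is an open condition, so
$O_I$ contains an ample Cartier divisor $H$. Then
$0 \in P_{E_I+mH,\,I}$ for every $m \geq 0$. By (\ref{weights}),
$H^i(X,\OO(E_I) \otimes \OO(mH)) \neq 0$ for every $m \geq 0$, which
contradicts Serre vanishing.
\end{pf}

\section{Appendix: Polynomiality and self-intersection numbers}

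Two further results of \cite{HKP} follow from Section 2 by standard
polyhedral arguments. Here $X$ is any complete toric variety.

\begin{proposition}
There is a finite arrangement of linear hyperplanes in $A_{n-1}(X)_\R$
such that each $\h^i$ is polynomial on each closed chamber.
\end{proposition}

\begin{pf}
We use the discriminantal arrangement, as in \cite{Per}. For a set $B$
of $n$ linearly independent rays, let $u_B(D)$ be the solution of
$\pair{u}{v_\rho}+d_\rho=0$ for $\rho \in B$. It is linear in $D$. For
$\rho \notin B$, the expression $\pair{u_B(D)}{v_\rho}+d_\rho$ is a
nonzero linear form on $A_{n-1}(X)_\R$. Let $D$ vary in an open chamber
cut out by all these forms, and fix $I$ with $b^i(I) \neq 0$.

Making the inequalities of $P_{D,I}$ weak gives a polytope of the same
volume. Its vertices are among the points $u_B(D)$, and the signs of
the forms determine which $B$ occur. The point $u_B(D)$ lies on just
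those defining hyperplanes that are indexed by $B$. So the polytope is
either empty throughout the chamber, or is a simple $n$-polytope with a
fixed face lattice and with vertices linear in $D$. Subdivide it
barycentrically, using the average of the vertices of each face. The
volume of each $n$-simplex is the absolute value of a determinant that
is polynomial in $D$ and nowhere zero on the chamber, hence of constant
sign. Proposition~\ref{volume} now gives the claim on the open chamber,
and by continuity on its closure.
\end{pf}

For $I \subset \Delta(1)$, put
$\chi(\Delta_I)=\sum (-1)^{\dim \tau}$, summed over the cones
$\tau \in \Delta$ with $\tau(1) \subset I$.

\begin{proposition}[Self-intersection formula]
Every $T$-Cartier divisor $D$ on $X$ satisfies
\[
   (D^n) = (-1)^n \sum_{P_{D,I} \ \mathrm{bounded}}
   \chi(\Delta_I) \cdot \vol P_{D,I}.
\]
\end{proposition}

\begin{pf}
Asymptotic Riemann--Roch \cite[VI.2]{Kol} states that
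$\chi(\OO(mD))=(D^n)\,m^n/n!+O(m^{n-1})$. With
Proposition~\ref{volume}, it gives $(D^n)=\sum e(I) \vol P_{D,I}$,
summed over the bounded regions. It remains to check that
$e(I)=(-1)^n\chi(\Delta_I)$.

Let $c_\tau$ be the sum of $(-1)^{|A|-1}$ over the nonempty sets $A$ of
maximal cones with intersection $\tau$. By (\ref{euler}),
$e(I)=\sum_{\tau(1) \subset I} c_\tau$. For every $\gamma \in \Delta$,
\[
   \sum_{\tau \supset \gamma} c_\tau \ = \ 1 \ = \
   \sum_{\tau \supset \gamma} (-1)^{n-\dim \tau}.
\]
The first equality is the binomial theorem, applied to the set of
maximal cones containing $\gamma$. The second is Euler's relation for
the complete fan formed by the cones containing $\gamma$, modulo the
span of $\gamma$. Descending induction on dimension gives
$c_\tau=(-1)^{n-\dim \tau}$, as needed.
\end{pf}

\end{document}
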